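\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}

\newcommand\N{\mathbb{N}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\NH[1][n]{\mathscr{H}_{#1}^{(0)}}
\newcommand\CH[1][n]{\mathscr{H}_{\ell,#1}^{(0)}}
\newcommand\A{\mathscr{A}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\newcommand\SVV{\Tr^{\mathrm{SVV}}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[The monomial basis of cyclotomic nilHecke algebras]
{A short proof of the monomial basis theorem for cyclotomic nilHecke algebras}
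\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hu and Liang's monomial basis theorem for the cyclotomic nilHecke algebra $\CH$. It works over any commutative ring and uses only the basic rules for divided differences. In particular, it needs no prior knowledge of the dimension of $\CH$. From the faithful module used in the proof we then recover Hu and Liang's matrix units, their basis of the center and their symmetrizing form. We express this form as a coefficient of a polynomial, and deduce that it equals the form of Shan, Varagnolo and Vasserot.
\end{abstract}

\maketitle

\section{Introduction}

A quiver Hecke algebra has a monomial basis for an elementary reason: the monomials span by the defining relations, and they are independent because they act independently on polynomials \cite{KL}, \cite{Rou}. The basic facts about its cyclotomic quotients lie much deeper. They include the categorification theorem \cite{KK}, the graded cellular bases in type $A$ \cite{HM}, the existence of a symmetrizing form $\SVV$ \cite{SVV}, and recent results on the center \cite{HMSW}. This paper concerns the quiver with one vertex and no arrows, for which the algebras are the following.

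\begin{dfn}\label{def}
Let $K$ be a commutative ring, $\ell\geq 0$ and $n\geq1$. The nilHecke algebra $\NH$ is the $K$-algebra with generators $\psi_1,\dots,\psi_{n-1},y_1,\dots,y_n$ and relations
\begin{gather*}
\psi_r^2=0,\qquad \psi_r\psi_{r+1}\psi_r=\psi_{r+1}\psi_r\psi_{r+1},\qquad \psi_r\psi_k=\psi_k\psi_r\quad(|r-k|>1),\\
y_ry_k=y_ky_r,\qquad \psi_ry_{r+1}-y_r\psi_r=1=y_{r+1}\psi_r-\psi_ry_r,\qquad \psi_ry_k=y_k\psi_r\quad(k\neq r,r+1).
\end{gather*}
Adding the relation $y_1^\ell=0$ gives the cyclotomic nilHecke algebra $\CH$. Both are graded by $\deg y_k=2$ and $\deg\psi_r=-2$.
\end{dfn}

Hu and Liang \cite[Theorem 2.34]{HL} proved that, over a field, the set
\begin{equation}\label{basis}
\bigl\{\psi_wy_1^{a_1}\cdots y_n^{a_n}\bigm| w\in\Sym_n,\ 0\leq a_i\leq\ell-i\text{ for all }i\bigr\}
\end{equation}
is a basis of $\CH$. The case $\ell=n$ had been conjectured by Mathas \cite[\S2.5]{Mat}. Several proofs are now known.
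\begin{enumerate}
\item Hu and Liang show that \eqref{basis} spans, using relations of Hoffnung and Lauda \cite[Proposition 7]{HoL}, and take the dimension from the cellular basis of \cite{HM}. The dimension also follows from Lauda's theorem that $\CH$ is a matrix ring over the cohomology of a Grassmannian \cite[Proposition 5.3]{Lau2}; see also \cite{Rou}.
\item Qi and Sussan \cite[\S6]{QS} obtain the relations needed for spanning by applying divided differences. An action of $\CH$ on a quotient of the polynomial ring also appears in their work.
\item Hu and Shi \cite{HS} give more general monomial bases, starting from a graded dimension formula which rests on the categorification theorem.
\item Hu and Lin \cite[\S3]{HLin} construct bases for certain bi-weight spaces of the cyclotomic ideal inside a general quiver Hecke algebra, and recover \eqref{basis} as a special case.
\end{enumerate}
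The comparison with the non-cyclotomic case suggests the following question.

\begin{ques}
Can the basis \eqref{basis}, and the further structure of $\CH$ found in \cite{HL}, be read off from one explicit module?
\end{ques}

We show that they can. The module is
$$
B=K[y_1,\dots,y_n]\big/\bigl(h_\ell(y_1),\,h_{\ell-1}(y_1,y_2),\,\dots,\,h_{\ell-n+1}(y_1,\dots,y_n)\bigr),
$$
where $h_k$ is the complete symmetric polynomial. The $i$th relation is monic in $y_i$, so $B$ has an evident basis. A divided difference sends each relation to zero or, up to sign, to the next one. This shows both that the relations hold in $\CH$, which gives spanning, and that $\CH$ acts on $B$, which gives independence. The resulting proof (Theorem \ref{main}) uses no dimension formula, cellular basis, categorification or matrix ring description. It does not use the basis theorem for $\NH$ or the freeness of polynomials over symmetric polynomials either.

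The ingredients are classical, and what we claim is the economy of the argument. The relations of $B$ are those of \cite{HoL}. They form the usual Gr\"obner basis for the cohomology of a partial flag variety, and for $\ell=n$ the module $B$ is the coinvariant algebra considered in \cite[\S2.5]{Mat}. Testing divided difference operators on Schubert polynomials is a standard device; see \cite{Mac}, \cite{Lau}. The closest earlier proofs are (2) and (4). We have been able to consult these two only in part, and claim no priority for individual steps that they share with ours.

The paper has four further sections. Section 2 contains the whole proof of the basis theorem. The others reprove the remaining theorems of \cite{HL}. In Section 3 we identify $\CH$ with an endomorphism ring of $B$, which gives the matrix units (Theorem \ref{matrix}) and the basis of the center (Theorem \ref{center}). In Section 4 we construct the symmetrizing form $\Tr$ and give a closed formula for it (Proposition \ref{formula}). In Section 5 we use the formula to prove that $\Tr=\SVV$ (Theorem \ref{svv}).

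\section{A faithful representation and the monomial basis of $\CH$}

Let $s_r=(r,r+1)\in\Sym_n$, let $|w|$ be the length of $w\in\Sym_n$, and let $w_0$ be the longest element. For a reduced expression $w=s_{r_1}\cdots s_{r_k}$ put $\psi_w=\psi_{r_1}\cdots\psi_{r_k}$. As usual, the first line of relations in Definition \ref{def} implies that $\psi_w$ depends only on $w$, and that $\psi_u\psi_v$ equals $\psi_{uv}$ if $|uv|=|u|+|v|$ and is zero otherwise. Let $*$ be the anti-involution of $\NH$ and of $\CH$ which fixes the generators.

Put $P=K[y_1,\dots,y_n]$. We denote a polynomial and its images in these algebras by the same letter. The divided differences $\partial_rf=(f-s_rf)/(y_{r+1}-y_r)$ satisfy the Leibniz rule
\begin{equation}\label{leibniz}
\partial_r(fg)=\partial_r(f)\,g+s_r(f)\,\partial_r(g).
\end{equation}
They square to zero and satisfy the braid relations, as one sees by expanding (see \cite[\S2.3]{Man}). Hence $P$ is an $\NH$-module in which $y_k$ acts by multiplication and $\psi_r$ acts as $\partial_r$. We write $\partial_w$ for the action of $\psi_w$. In $\NH$ we have
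\begin{equation}\label{comm}
\psi_rf=s_r(f)\psi_r+\partial_r(f)\qquad(f\in P).
\end{equation}
For $f=y_k$ this is a defining relation, and it passes to products by \eqref{leibniz}. It follows that $\NH=\sum_wP\psi_w$.

\begin{lem}\label{test}
Let $x=x_n=(-1)^{n(n-1)/2}y_1^{n-1}y_2^{n-2}\cdots y_{n-1}$, and put $X_u=\partial_{u^{-1}w_0}(x)$ for $u\in\Sym_n$. Then $\partial_{w_0}x=1$, and $\partial_wX_u=\delta_{w,u}$ whenever $|w|\geq|u|$.
\end{lem}

\begin{proof}
Since $\partial_r(y_r^{k+1}y_{r+1}^k)=-y_r^ky_{r+1}^k$, we have $\partial_{n-1}\cdots\partial_1x_n=x_{n-1}$. Also $\partial_{w_0}=\partial_{w_0'}\partial_{n-1}\cdots\partial_1$, where $w_0'$ is the longest element of $\Sym_{n-1}$. So $\partial_uX_u=\partial_{w_0}x=1$ by induction on $n$. If $|w|\geq|u|$, then $|w|+|u^{-1}w_0|\geq|w_0|$. Thus $\partial_w\partial_{u^{-1}w_0}=0$ unless $wu^{-1}w_0=w_0$, that is, unless $w=u$.
\end{proof}

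\begin{dfn}
Let $h_k(y_1,\dots,y_i)$ be the coefficient of $T^k$ in $\prod_{j\leq i}(1-Ty_j)^{-1}$. Put
$$
g_i=h_{\ell-i+1}(y_1,\dots,y_i)\quad(1\leq i\leq n),\qquad I=(g_1,\dots,g_n)\subseteq P,\qquad B=P/I.
$$
\end{dfn}

\begin{lem}\label{ideal}
\begin{enumerate}
\item The monomials $y^a=y_1^{a_1}\cdots y_n^{a_n}$ with $0\leq a_i\leq\ell-i$ form a $K$-basis of $B$.
\item The ideal $I$ is stable under every $\partial_r$.
\item The image of $I$ in $\CH$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\ell<n$, then $g_{\ell+1}=1$, so $B=0$, and there are no such monomials. Otherwise $g_i\in K[y_1,\dots,y_i]$ is monic of degree $\ell-i+1$ in $y_i$. Adjoin the variables one at a time and use division by a monic polynomial.

(2) For $r\neq i$ the polynomial $g_i$ is fixed by $s_r$. Moreover $\partial_i(1-Ty_i)^{-1}=-T(1-Ty_i)^{-1}(1-Ty_{i+1})^{-1}$. Therefore
\begin{equation}\label{chain}
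\partial_rg_i=0\quad(r\neq i),\qquad \partial_ig_i=-g_{i+1}\quad(i<n).
\end{equation}
Now (2) follows from \eqref{leibniz}.

(3) Suppose that $f\in P$ vanishes in $\CH$. By \eqref{comm}, so does $\partial_r(f)\psi_r=\psi_rf\psi_r$. Hence so does
$$
\partial_r(f)=\partial_r(f)(\psi_ry_{r+1}-y_r\psi_r)=\bigl(\partial_r(f)\psi_r\bigr)y_{r+1}-y_r\bigl(\partial_r(f)\psi_r\bigr).
$$
Since $g_1=y_1^\ell$ vanishes, \eqref{chain} shows that every $g_i$ vanishes.
\end{proof}

\begin{thm}\label{main}
For every commutative ring $K$ and all $\ell,n$, the set \eqref{basis} is a $K$-basis of $\CH$. Moreover, $B$ is a faithful $\CH$-module.
\end{thm}

\begin{proof}
By Lemma \ref{ideal}(3), every element of $\CH$ can be written as $\sum_wb_w\psi_w$ with $b_w\in B$. By Lemma \ref{ideal}(2), the action of $\NH$ on $P$ descends to $B$. It factors through $\CH$ because $y_1^\ell\in I$.

Suppose that the $b_w$ are not all zero, and choose $u$ of minimal length with $b_u\neq0$. By Lemma \ref{test},
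$$
\Bigl(\sum_wb_w\psi_w\Bigr)\cdot X_u=b_u\neq0\quad\text{in }B.
$$
So the action is faithful, and the coefficients $b_w$ of an element are unique. By Lemma \ref{ideal}(1), the elements $y^a\psi_w$ with $0\leq a_i\leq \ell-i$ form a basis. Applying $*$ gives \eqref{basis}.
\end{proof}

\begin{rem}
The same proof works when $y_1^\ell$ is replaced by any monic polynomial $\sum_kc_ky_1^k$ of degree $\ell$. One takes $g_i=\sum_kc_kh_{k-i+1}(y_1,\dots,y_i)$.
\end{rem}

\section{Matrix units and a basis of the center}

From now on $K$ is a field and $\ell\geq n$, as in \cite{HL}. By Theorem \ref{main} we may regard $B$ as a subalgebra of $\CH$. Let $S=P^{\Sym_n}$, and let $Z$ be the image of $S$ in $B$. It is central in $\CH$ by \eqref{comm}.

We now use two more textbook facts \cite[\S\S2.3, 2.5]{Man}. First, $P$ is a free $S$-module of rank $n!$. Second,
\begin{equation}\label{alt}
\partial_{w_0}f=D^{-1}\sum_{w\in\Sym_n}\sgn(w)\,w(f)\in S,\qquad\text{where } D=D_n=\prod_{i<j}(y_j-y_i).
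\end{equation}
We also note that
\begin{equation}\label{absorb}
\theta f\psi_{w_0}=(\theta\cdot f)\,\psi_{w_0}\qquad(\theta\in\NH,\ f\in P),
\end{equation}
where the dot is the action on $P$. Indeed, if $\theta f=\sum_wp_w\psi_w$, then both sides equal $p_1\psi_{w_0}$.

We build matrix units from dual bases, as is done for $\NH$ in \cite{KLMS}; compare \cite[Proposition 3.5]{Lau}. For $v\in\Sym_n$ define an $S$-linear map $\varphi_v:P\to S$ by $\varphi_v(f)=\partial_{w_0}(x\,\partial_vf)$. Let $C$ be the matrix with entries $C_{v,u}=\varphi_v(X_u)$. By Lemma \ref{test}, it is unitriangular when $\Sym_n$ is ordered by length.

\begin{dfn}
For $u,v\in\Sym_n$ put $Y_u=\sum_wX_w(C^{-1})_{w,u}\in P$ and $F_{u,v}=Y_u\psi_{w_0}x\psi_v$.
\end{dfn}

Thus $\varphi_v(Y_u)=\delta_{u,v}$, and $F_{u,v}$ acts on $P$ by $f\mapsto Y_u\varphi_v(f)$. The $(v,u)$ entry of $C$, and hence of $C^{-1}$, is homogeneous of degree $2|u|-2|v|$. So $Y_u$ and $F_{u,v}$ are homogeneous of degrees $2|u|$ and $2|u|-2|v|$.

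\begin{thm}[{\cite[Theorem 2.31, Proposition 3.8]{HL}}]\label{matrix}
The $Y_u$ form a $Z$-basis of $B$, and the action on $B$ gives an isomorphism
$$
\CH\cong\End_Z(B)\cong M_{n!\times n!}(Z)
$$
under which the $F_{u,v}$ are the matrix units. The $F_{u,u}$ are pairwise orthogonal primitive idempotents with sum $1$. The algebra $Z$ is the center of $\CH$ and is isomorphic to its basic algebra.
\end{thm}

\begin{proof}
The maps $S^{n!}\to P\to S^{n!}$ given by the $Y_u$ and the $\varphi_v$ compose to the identity. As $P$ is free of rank $n!$, they are inverse isomorphisms. In particular, the $Y_u$ span $B$ over $Z$. By Lemma \ref{ideal}(2), the $\varphi_v$ descend to $Z$-linear maps $B\to Z$, so the $Y_u$ are independent over $Z$.

The $F_{u,v}$ act as the matrix units for this basis, so $\CH\to\End_Z(B)$ is onto. It is injective by Theorem \ref{main}. Finally, $Z$ is commutative, finite dimensional and non-negatively graded with $K$ in degree $0$, so it is local. The remaining statements hold for any matrix ring over such an algebra.
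\end{proof}

In particular, each $F_{u,u}\CH$ is the projective cover of the unique simple right module.

\begin{rem}\label{same}
The $F_{u,v}$ are exactly the elements $\widetilde F_{u,v}$ of \cite[Definition 2.29]{HL}. That definition starts from
$$
F'_{u,v}=\psi_{u^{-1}w_0}x\psi_{w_0}x\psi_v=X_u\psi_{w_0}x\psi_v,
$$
where the second equality is \eqref{absorb}. It uses a total order in which $w\leq u$ whenever $|u|=|uw^{-1}|+|w|$. This length condition holds if $\partial_w\partial_{u^{-1}w_0}\neq0$, so $C$ is unitriangular for that order too. Hence $Y_u=X_u-\sum_{w<u}Y_w\varphi_w(X_u)$. Multiplying on the right by $\psi_{w_0}x\psi_v$ gives $F_{u,v}=F'_{u,v}-\sum_{w<u}F_{w,w}F'_{u,v}$, which is the recursion that defines $\widetilde F_{u,v}$.
\end{rem}

\begin{dfn}
For $a\in\N^n$ let $z_a\in Z$ be the image of $\partial_{w_0}(y^a)$. Put $\A=\{a\in\N^n\mid \ell>a_1>\dots>a_n\geq0\}$.
\end{dfn}

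The $z_a$ with $a\in\A$ are the elements of \cite[Definition 3.3]{HL}. They are defined there by $y^a\psi_{w_0}\equiv z_a$ modulo $\sum_r\psi_r\NH$; to compare, apply $*$ and act on $1\in P$. Up to sign they are Schur polynomials, as Zhou and Hu observed \cite{ZH}.

\begin{thm}[{\cite[Theorem 3.7]{HL}}]\label{center}
The elements $z_a$ with $a\in\A$ form a $K$-basis of the center $Z$ of $\CH$.
\end{thm}

\begin{proof}
Every $f\in S$ equals $\partial_{w_0}(fx)$, so the $z_a$ with $a\in\N^n$ span $Z$. By \eqref{alt}, $z_a$ is alternating in $a$: it changes sign when two entries are exchanged, and is zero when two are equal. If some $a_i\geq\ell$, we may move that entry to the first place, and then $z_a=0$ by Lemma \ref{ideal}(2). So the $z_a$ with $a\in\A$ span $Z$. Their number is $\binom{\ell}{n}=\dim B/n!=\dim Z$, by Lemma \ref{ideal}(1) and Theorem \ref{matrix}.
\end{proof}

\section{A formula for the symmetrizing form on $\CH$}

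Put $m=(\ell-1,\dots,\ell-n)\in\A$ and $d=2n(\ell-n)$. Then $\deg z_m=d$, and the other basis elements of $Z$ have smaller degree.

\begin{dfn}
Let $t:Z\to K$ be the coefficient of $z_m$ in the basis of Theorem \ref{center}. For $\theta\in\CH$, let $\tr_Z(\theta)\in Z$ be its trace on the free $Z$-module $B$, and put $\Tr(\theta)=t(\tr_Z\theta)$. For $f\in P$, let $[f]_n$ be the coefficient of $(y_1\cdots y_n)^{\ell-1}$ in $f$.
\end{dfn}

The next lemma is a form of the familiar rule for integrating over a Grassmannian; compare \cite{Mar}.

\begin{lem}\label{integral}
For all $f\in P$ we have $t(\partial_{w_0}f)=[Df]_n$.
\end{lem}

\begin{proof}
Take $f=y^a$. Both sides are alternating in $a$ and vanish if some $a_i\geq\ell$, so we may assume that $a\in\A$. If $a\neq m$, both sides vanish for degree reasons. If $a=m$, the right side is the coefficient of $y_2y_3^2\cdots y_n^{n-1}$ in $D$, which is $1$.
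\end{proof}

\begin{prop}[{\cite[Propositions 4.13, 4.14]{HL}}]\label{symm}
The map $\Tr$ is a homogeneous symmetrizing form of degree $-d$ on $\CH$. For $z\in Z$ and $u,v\in\Sym_n$,
$$
\Tr(F_{u,v}z)=\delta_{u,v}\,t(z),\qquad \Tr(F'_{u,v}z)=t(C_{v,u}z).
$$
\end{prop}

\begin{proof}
For $a,b\in\A$, Lemma \ref{integral} and \eqref{alt} give
$$
t(z_az_b)=t\bigl(\partial_{w_0}(y^a\,\partial_{w_0}y^b)\bigr)=\Bigl[y^a\sum_w\sgn(w)\,w(y^b)\Bigr]_n.
$$
This is $\sgn(w_0)$ if $b=(\ell-1-a_n,\dots,\ell-1-a_1)$, and zero otherwise. So $t$ is non-degenerate on $Z$, and its composite with the matrix trace is a symmetrizing form on $M_{n!\times n!}(Z)$. It has degree $-d$ because $\tr_Z(\theta)=\sum_u\varphi_u(\theta\cdot Y_u)$ preserves degrees. The two formulas hold because a map $b\mapsto f\varphi(b)$, with $f\in B$ and $\varphi:B\to Z$ a $Z$-linear map, has trace $\varphi(f)$.
\end{proof}

The first formula is the definition of the form $\widehat{\Tr}$ in \cite[\S4]{HL}. The second is the definition of the form $\Tr$ in \cite[Definition 4.11]{HL}, since by \eqref{absorb} the element called $z_{u,v}$ there is $C_{v,u}$. So both of those forms equal ours.

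Expanding the divided differences shows that each $\theta\in\NH$ acts on $P$ as $\sum_{w\in\Sym_n}\theta_w\,w$, with coefficients $\theta_w\in K(y_1,\dots,y_n)$. These coefficients are unique by Dedekind's lemma on the independence of characters. Let $\kappa(\theta)=\theta_1$ be the coefficient of the identity permutation.

\begin{prop}\label{formula}
For every $\theta\in\NH$ we have $D\kappa(\theta)\in P$, and the image of $\theta$ in $\CH$ satisfies
$$
\Tr(\theta)=\bigl[D^2\kappa(\theta)\bigr]_n.
$$
\end{prop}

\begin{proof}
Both $\Tr(\theta)$ and $\kappa(\theta)$ depend only on the action of $\theta$ on $P$. Since the $Y_u$ are an $S$-basis of $P$, this action is that of an $S$-linear combination of the $F_{u,v}$. Applying $*$ to \eqref{absorb} gives $F_{u,v}=Y_u\psi_{w_0}\,\partial_{v^{-1}}(x)$. So we may assume that $\theta=f\psi_{w_0}g$ with $f,g\in P$.

This element acts by $b\mapsto f\partial_{w_0}(gb)$. Hence $\tr_Z(\theta)=\partial_{w_0}(fg)$, and $\kappa(\theta)=fg/D$ by \eqref{alt}. Now apply Lemma \ref{integral}.
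\end{proof}

In particular, the value of $\Tr$ on the basis element $\psi_wy^a$ is the coefficient of $\prod_iy_i^{\ell-1-a_i}$ in $D^2\kappa(\psi_w)$, a polynomial which does not depend on $\ell$.

\section{Identifying $\Tr$ with the form of Shan, Varagnolo and Vasserot}

We write $\Tr_n$ for the form $\Tr$ on $\CH$, and put $\lambda=\ell-2(n-1)$ and $\CH[0]=K$. For $n\geq2$ let
$$
M=\CH[n-1]\otimes_{\CH[n-2]}\CH[n-1].
$$
Define $\mu:M\to\CH$ and $\mu_k:M\to\CH[n-1]$ by $\mu(\alpha\otimes\beta)=\alpha\psi_{n-1}\beta$ and $\mu_k(\alpha\otimes\beta)=\alpha y_{n-1}^k\beta$.

\begin{dfn}[{\cite[Theorems 3.6, 3.8 and \S A.3]{SVV}, as recalled in \cite[\S5]{HL}}]
The form $\SVV$ is $\hat\varepsilon_1\circ\dots\circ\hat\varepsilon_n$, where $\hat\varepsilon_n:\CH\to\CH[n-1]$ is given as follows. The map $\hat\varepsilon_1$ takes the coefficient of $y_1^{\ell-1}$. Let $n\geq2$ and $\theta\in\CH$.
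\begin{enumerate}
\item If $\lambda>0$, write $\theta=\mu(\xi)+\sum_{k=0}^{\lambda-1}p_ky_n^k$ with $\xi\in M$ and $p_k\in\CH[n-1]$. Then $\hat\varepsilon_n(\theta)=p_{\lambda-1}$.
\item If $\lambda\leq0$, write $\theta=\mu(\xi)$ with $\xi\in M$ and $\mu_k(\xi)=0$ for $0\leq k<-\lambda$. Then $\hat\varepsilon_n(\theta)=\mu_{-\lambda}(\xi)$.
\end{enumerate}
\end{dfn}

These expressions for $\theta$ exist and are unique by Kang and Kashiwara \cite{KK}. We need that fact only in order for $\SVV$ to be defined. We do not use the theorem of \cite{SVV} that $\SVV$ is symmetric and non-degenerate.

For $n\geq2$ write
$$
Q(T)=\prod_{i<n}(T-y_i)^2=\sum_{j\in\mathbb{Z}}q_jT^{2n-2-j}.
$$
Then $q_0=1$ and $q_j=0$ for $j<0$. Each $q_j$ is symmetric in $y_1,\dots,y_{n-1}$, and so is central in $\CH[n-1]$. The next lemma may be compared with the bubble formulas of \cite[Proposition B.3]{SVV}.

\begin{lem}\label{step}
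For $n\geq2$, $k\geq0$ and $\alpha,\beta\in\CH[n-1]$,
$$
\Tr_n(\alpha y_n^k)=\Tr_{n-1}(q_{k-\lambda+1}\,\alpha),\qquad
\Tr_n(\alpha\psi_{n-1}\beta)=\sum_{0\leq j\leq-\lambda}\Tr_{n-1}\bigl(q_j\,\alpha y_{n-1}^{-\lambda-j}\beta\bigr).
$$
\end{lem}

\begin{proof}
Lift $\alpha$ and $\beta$ to $\NH[n-1]$. An element of $\NH[n-1]$ acts on polynomials in $n-1$ and in $n$ variables by the same expression $\sum_{w\in\Sym_{n-1}}\theta_w\,w$, whose coefficients do not involve $y_n$. Since $s_{n-1}\notin\Sym_{n-1}$, we get
$$
\kappa(\alpha y_n^k)=y_n^k\,\kappa(\alpha),\qquad \kappa(\psi_{n-1}\beta\alpha)=\frac{\kappa(\beta\alpha)}{y_n-y_{n-1}}.
$$
Now use Proposition \ref{formula} with $D_n^2=D_{n-1}^2\,Q(y_n)$, and extract the coefficient of $y_n^{\ell-1}$ first. In $y_n^kQ(y_n)$ this coefficient is $q_{k-\lambda+1}$, which proves the first formula. Since $Q(y_{n-1})=0$, we have
$$
\frac{Q(y_n)}{y_n-y_{n-1}}=\frac{Q(y_n)-Q(y_{n-1})}{y_n-y_{n-1}}=\sum_jq_j\,h_{2n-3-j}(y_{n-1},y_n).
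$$
Here the coefficient of $y_n^{\ell-1}$ is $R=\sum_{0\leq j\leq-\lambda}q_jy_{n-1}^{-\lambda-j}$. As $\Tr_n$ and $\Tr_{n-1}$ are trace forms,
$$
\Tr_n(\alpha\psi_{n-1}\beta)=\Tr_n(\psi_{n-1}\beta\alpha)=\bigl[D_{n-1}^2R\,\kappa(\beta\alpha)\bigr]_{n-1}=\Tr_{n-1}(R\beta\alpha)=\Tr_{n-1}(\alpha R\beta).
$$
This is the second formula.
\end{proof}

\begin{thm}[{\cite[Theorem 5.11]{HL}}]\label{svv}
On $\CH$ we have $\Tr=\SVV$.
\end{thm}

\begin{proof}
Clearly $\Tr_1=\hat\varepsilon_1$, so it suffices to show that $\Tr_n=\Tr_{n-1}\circ\,\hat\varepsilon_n$ for $n\geq2$. Apply Lemma \ref{step} to the expression for $\theta$ which defines $\hat\varepsilon_n(\theta)$.

If $\lambda>0$, the sum in the second formula is empty, and $q_{k-\lambda+1}=\delta_{k,\lambda-1}$ for $k<\lambda$. So $\Tr_n(\theta)=\Tr_{n-1}(p_{\lambda-1})$.

If $\lambda\leq0$, then $\Tr_n(\theta)=\sum_{j=0}^{-\lambda}\Tr_{n-1}\bigl(q_j\,\mu_{-\lambda-j}(\xi)\bigr)$. The terms with $j>0$ vanish by the choice of $\xi$, leaving $\Tr_{n-1}(\mu_{-\lambda}(\xi))$.
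\end{proof}

\end{document}
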